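\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, amscd}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oinf}{\mathcal{O}_{\infty}}
\newcommand{\Cl}{\C\ell_1}
\newcommand{\gt}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\units}[1]{\Omega^{\infty}(#1)^*}
\newcommand{\Bun}[1]{\mathcal{B}un_X(#1)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{sp}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Unit spectra via infinite tensor products]{Unit spectra of $K$-theory \\ via infinite tensor products}
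\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat and Pennig proved that for a strongly self-absorbing $C^*$-algebra $A \neq \C$ the group $\Aut(A \otimes \K)$ is, as an infinite loop space, the positive part of the units of $K$-theory with coefficients in $A$. They deduced that $gl_1(KU^A)^1(X)$ classifies bundles with fiber $A \otimes \Oinf \otimes \K$. We give a short proof of their theorem. An Eilenberg--Mazur swindle with infinite tensor products replaces the classification arguments that produce automorphisms, and the universal principal bundle replaces the comparison of two deloopings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a cohomology theory is represented by a commutative ring spectrum $R$, then its invertible elements form the zeroth group of a second cohomology theory. The spectrum $gl_1(R)$ representing the latter goes back to Segal \cite{Se} and to May, Quinn, Ray and Tornehave \cite{MQRT}. For $R = KU$, the classes in $gl_1(KU)^1(X)$ are twists of $K$-theory. Dadarlat and Pennig \cite{DP1, DP2} discovered that all of them are realized by bundles of $C^*$-algebras.

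Their result concerns a strongly self-absorbing $C^*$-algebra $A$. It compares the groups $G_A(\mathbf{n}) = \Aut((A \otimes \K)^{\otimes n})$ with the units of a commutative symmetric ring spectrum $KU^A$ representing $X \mapsto K_*(C(X) \otimes A)$. All terms are recalled below. We write $K_0(A)_+$ for the set of classes of nonzero projections in $A \otimes \K$, and $K_0(A)^{\times}_+$ for the set of those that are units of the ring $K_0(A)$.

\begin{theorem}[Dadarlat--Pennig]\label{thm:main}
Let $A \neq \C$ be a separable strongly self-absorbing $C^*$-algebra.
\begin{enumerate}[{\rm (a)}]
\item $G_A$ is an Eckmann--Hilton $\I$-group. It acts on $KU^A$, and this action induces a map of $\Gamma$-spaces $\Gamma(G_A) \to \Gamma(\units{KU^A})$.
\item The resulting map of spectra is bijective on $\pi_n$ for $n > 0$. On $\pi_0$ it is the inclusion $K_0(A)^{\times}_+ \to K_0(A)^{\times}$.
\item There is an equivalence $B\!\Aut(A \otimes \Oinf \otimes \K) \simeq BGL_1(KU^A)$. For paracompact $X$ there is a natural isomorphism
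\[
gl_1(KU^A)^1(X) \cong \Bun{A \otimes \Oinf \otimes \K}\ ,
\]
where the isomorphism classes of locally trivial bundles on the right are multiplied by the fiberwise tensor product.
\end{enumerate}
\end{theorem}

The arXiv version of \cite{DP2} prints $KU$ for $KU^A$ in the last formula. The example $A = \mathcal{O}_2$, $X = S^3$ shows that the superscript is needed. Our proof of (c) also covers $A = \C$, which is the statement about $KU$ itself.

The original proof is spread over \cite{DP1} and \cite{DP2}. We use no result of either paper as an input, and we replace two substantial parts of the argument.
\begin{itemize}
\item \emph{Constructing automorphisms.} Let $D = A \otimes \K$, and let $e = 1 \otimes e_0$ with $e_0$ of rank one. One has to move $e$ by an automorphism to any projection $p$ with invertible class. In \cite{DP1} this involves Brown's stable isomorphism theorem, existence and uniqueness results for $*$-homomorphisms, and an approximate intertwining. We observe that algebras $D_p = (D,p)$ with a distinguished projection have infinite tensor products. If $q$ is inverse to $p$, then regrouping the factors gives the automorphism:
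\[
D_e \cong (D_p \otimes D_q)^{\otimes \infty} \cong D_p \otimes (D_q \otimes D_p)^{\otimes \infty} \cong D_p \otimes D_e \cong D_p\ .
\]
The homotopy type of $\Aut(D)$ then follows from two formal properties of $D_e$, without any $K$-theory (Theorem~\ref{thm:orbit}).
\item \emph{Delooping.} Bundles are classified by the delooping with respect to composition, whereas $gl_1$ deloops the tensor product. In \cite{DP2} the two are compared through an iterated bar construction on $\Gamma$-spaces, and a further comparison with a permutative category connects the result to the group of bundles from \cite{DP1}. We note that $G_A \to EG_A \to BG_A$ is a fiber sequence of commutative $\I$-monoids. This identifies the deloopings (Theorem~\ref{thm:deloop}), and the group law on bundles can be read off from $BG_A$.
\end{itemize}

The definitions of $G_A$, of $KU^A$ and of the action are those of \cite{DP2}. From \cite{DP1} we keep the plan of studying the orbit map $g \mapsto g(e)$, the homotopy in Lemma~\ref{lem:contract}, and the passage from projections to $K$-theory through $\mathcal{Z}$-stability. The general facts about $A$ that we quote are collected in Theorem~\ref{thm:facts}; they are also needed in the original proof. The swindle \cite{Maz}, the shifting of tensor factors to infinity (see for instance \cite[Lemma~4.4]{Ro}) and the delooping of an abelian group by its universal bundle are classical devices. What we contribute is their use in this problem.

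The closest earlier simplification is due to Bunke, Land and Pennig \cite[Section~5.1]{BLP}, who replace the point-set models by the stable $\infty$-category of $KK$-theory. This streamlines the multiplicative side of the comparison. One must still determine the homotopy type of $\Aut(A \otimes \K)$, and for general $A$ the only earlier method we know is that of \cite{DP1}. The proof below includes this step and needs no $\infty$-categories.

\section{Preliminaries}

\subsection{$\I$-monoids and spectra of units}
Spaces are compactly generated and Hausdorff, and $[X,Y]$ denotes free homotopy classes. Let $\I$ be the category of the sets $\mathbf{n} = \{1, \dots, n\}$, $n \geq 0$, and injections. A \emph{commutative $\I$-monoid} is a functor $Y$ from $\I$ to spaces with natural products $\mu \colon Y(\mathbf{m}) \times Y(\mathbf{n}) \to Y(\mathbf{m} \sqcup \mathbf{n})$. These must be associative, have a unit in $Y(\mathbf{0})$, and be commutative up to the action of the block permutation. The homotopy colimit $Y_{h\I}$ is then a topological monoid. The inclusions $j_n \colon Y(\mathbf{n}) \to Y_{h\I}$ satisfy
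\begin{equation}\label{eq:j}
j_m(x)\, j_n(y) = j_{m+n}\,\mu(x,y) \qquad \text{and} \qquad j_n \alpha_* \simeq j_m \quad \text{for } \alpha \colon \mathbf{m} \to \mathbf{n}\ .
\end{equation}
We call $Y$ \emph{grouplike} if $\pi_0(Y_{h\I})$ is a group. We call it \emph{stable} if every injection between nonempty sets induces a weak equivalence. It suffices to check this for the standard inclusions $\mathbf{n} \to \mathbf{n} \sqcup \mathbf{1}$ with $n \geq 1$.

\begin{theorem}[{\cite[Lemma~2.1, Section~5.2]{Sch}, \cite{Se}}]\label{thm:machine}
Let $Y$ be a commutative $\I$-monoid.
\begin{enumerate}[{\rm (i)}]
\item If $Y$ is stable, then $j_n$ is a weak equivalence for $n \geq 1$.
\item There is a special $\Gamma$-space $\Gamma(Y)$ with underlying $H$-space $Y_{h\I}$, and an associated connective spectrum $\Sp(Y)$. Both are functorial in $Y$. If $Y$ is grouplike, there is a natural weak equivalence of $H$-spaces $Y_{h\I} \simeq \Omega^{\infty} \Sp(Y)$.
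\end{enumerate}
\end{theorem}

A \emph{commutative symmetric ring spectrum} $R$ consists of based $\Sigma_n$-spaces $R_n$, equivariant products $\mu \colon R_m \wedge R_n \to R_{m+n}$ and equivariant maps $\eta_n \colon S^n \to R_n$. The products are associative and commutative in the above sense, $\eta_0$ is their unit, and $\mu(\eta_m \wedge \eta_n) = \eta_{m+n}$. The spaces $\Omega^{\infty}(R)(\mathbf{n}) = \Omega^n R_n$ form a commutative $\I$-monoid, in which permutations act by conjugation and standard inclusions by multiplication with the maps $\eta_k$. The components that become invertible in $\pi_0(\Omega^{\infty}(R)_{h\I})$ form a grouplike commutative $\I$-monoid $\units{R}$. One sets
\[
gl_1(R) = \Sp(\units{R})\ , \qquad BGL_1(R) = \Omega^{\infty} \Sigma\, gl_1(R)\ .
\]
As usual, $gl_1(R)^1(X) = [X, BGL_1(R)]$ is formed with a model of $BGL_1(R)$ that has the homotopy type of a CW-complex.

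\subsection{Strongly self-absorbing $C^*$-algebras}
We use minimal tensor products, and spaces of $*$-homomorphisms carry the point-norm topology. A separable unital $C^*$-algebra $A$ is \emph{strongly self-absorbing} if $a \mapsto a \otimes 1$ is approximately unitarily equivalent to an isomorphism $A \to A \otimes A$. The class of these algebras contains $\C$ and $\Oinf$ and is closed under tensor products \cite{TW}.

\begin{theorem}\label{thm:facts}
Let $A \neq \C$ be strongly self-absorbing.
\begin{enumerate}[{\rm (i)}]
\item $A \cong A^{\otimes \infty}$, and $\Aut(A)$ is path-connected.
\item Nonzero projections in $A \otimes \K$ with the same $K_0$-class are equivalent. A class lies in $K_0(A)_+$ if and only if every tracial state of $A$ is strictly positive on it.
\item For $B = C(S^k) \otimes A$, $k \geq 0$, the map $\pi_0 U(B) \to K_1(B)$ is bijective.
\item The unital inclusion $\C \to \Oinf$ is a $KK$-equivalence.
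\end{enumerate}
\end{theorem}

The algebra $A$ is simple and nuclear \cite[Section~1]{TW} and $\mathcal{Z}$-stable \cite{Wi}. Part (i) is \cite[Corollary~1.11]{TW} and \cite[Theorem~2.2]{DW}; the $K_1$-injectivity assumed in \cite{DW} is automatic by \cite{Wi}. If $A$ is purely infinite, it has no tracial states and (ii) is due to Cuntz \cite{Cu}. Otherwise $A$ is stably finite \cite[Theorem~1.7]{TW}, and (ii) follows from stable rank one and strict comparison \cite[Theorem~6.7, Corollary~4.10]{Ro}. Part (iii) holds for all unital $\mathcal{Z}$-stable $B$ by \cite[Theorem~2]{Ji}; see also \cite[Theorem~4.2]{Hu}. Part (iv) is a case of \cite[Theorem~4.4]{Pi}.

We will freely use that homotopic projections are unitarily equivalent, and that equivalent projections in a stable $C^*$-algebra are homotopic.

\section{Delooping Eckmann--Hilton $\I$-groups}

\begin{definition}[\cite{DP2}]\label{def:EH}
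An \emph{Eckmann--Hilton $\I$-group} is a commutative $\I$-monoid $G$ consisting of well-pointed topological groups, such that all maps $\alpha_*$ and $\mu$ are homomorphisms. An \emph{action} of $G$ on a commutative symmetric ring spectrum $R$ consists of basepoint preserving, $\Sigma_n$-equivariant actions $G(\mathbf{n}) \times R_n \to R_n$, trivial for $n = 0$, such that
\begin{equation}\label{eq:action}
\mu(g,h) \cdot \mu(x \wedge y) = \mu(g \cdot x \wedge h \cdot y)\ .
\end{equation}
\end{definition}

The additional stabilization axiom listed in \cite{DP2} is the case $g = 1$ of \eqref{eq:action}. An action gives a map of commutative $\I$-monoids
\begin{equation}\label{eq:Theta}
\Theta \colon G \to \Omega^{\infty}(R)\ , \qquad \Theta(g) = g \cdot \eta_n \quad \text{for } g \in G(\mathbf{n})\ .
\end{equation}
Indeed, $\Theta$ is $\Sigma_n$-equivariant, and it is multiplicative by \eqref{eq:action}. It commutes with the standard inclusions, since these act by multiplication with $1 \in G(\mathbf{k})$ and with $\eta_k = \Theta(1)$ respectively.

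For a well-pointed topological group $H$, the bar construction gives a universal principal bundle $H \to EH \to BH$ with $EH$ contractible. The functors $E$ and $B$ preserve finite products \cite[Sections~7--8]{May}. Applied levelwise to an Eckmann--Hilton $\I$-group $G$, they therefore yield commutative $\I$-monoids $EG$ and $BG$.

\begin{theorem}\label{thm:deloop}
Let $G$ be a stable, grouplike Eckmann--Hilton $\I$-group. Then $BG$ is stable and grouplike, and $\Sp(BG) \simeq \Sigma \Sp(G)$.
\end{theorem}

\begin{proof}
Consider the commutative square of commutative $\I$-monoids
\[
\begin{CD}
G @>>> EG \\
@VVV @VVV \\
\ast @>>> BG\ .
\end{CD}
\]
It is homotopy cartesian at each level. By the long exact homotopy sequence, $BG$ is stable. The $\I$-monoids $\ast$ and $EG$ are levelwise contractible and $BG$ is levelwise connected, so all four corners are stable and grouplike.

Apply $\Sp$. By Theorem~\ref{thm:machine}, the resulting square of zeroth spaces is weakly equivalent to the above square at level $\mathbf{1}$, and so is homotopy cartesian. Since $\Sp(\ast)$ and $\Sp(EG)$ are contractible, we get a map $\Sp(G) \to \Omega \Sp(BG)$ that is bijective on $\pi_k$ for $k \geq 0$. Both spectra are connective, because $\pi_0 \Sp(BG) = 0$. Hence the map is an equivalence.
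\end{proof}

\section{Infinite tensor products and automorphism groups}\label{sec:swindle}

A \emph{pointed $C^*$-algebra} is a pair $B_p = (B,p)$, where $p \in B$ is a nonzero projection. Maps of pointed algebras preserve the projections, and $B_p \otimes B'_{p'} = (B \otimes B', p \otimes p')$. The tensor product of a sequence of pointed algebras $(B_n, p_n)$ is the inductive limit of the algebras $B_1 \otimes \dots \otimes B_n$ along the embeddings $x \mapsto x \otimes p_{n+1}$, pointed by the image of $p_1$. This construction respects pointed isomorphisms. Consecutive factors can be grouped in pairs, by cofinality. The first factor can be split off, since $B_1 \otimes -$ commutes with inductive limits of embeddings.

In this section $D_e$ is any separable pointed $C^*$-algebra with two properties:
\begin{itemize}
\item[(T)] $D_e \cong D_e^{\otimes \infty}$.
\item[(F)] There is a path $(\sigma^t)_{t \in [0,1]}$ of automorphisms of $D_e \otimes D_e$ from the identity to the flip $\sigma$.
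\end{itemize}
Splitting off factors in (T) shows that $D_e^{\otimes n} \cong D_e$ for all $n \geq 1$. Define $l, r \colon D \to D \otimes D$ by $l(x) = x \otimes e$ and $r(x) = e \otimes x$.

\begin{lemma}\label{lem:path}
There is a path of pointed $*$-homomorphisms $\psi_t \colon D_e \to D_e \otimes D_e$ from $\psi_0 = l$ to $\psi_1 = r$ that consists of isomorphisms for $0 < t < 1$.
\end{lemma}

\begin{proof}
Let $s(x) = e \otimes x$ be the shift on $D_e^{\otimes \infty}$, and let $\sigma_k^t$ denote $\sigma^t$ acting on the factors $k$ and $k+1$. The formula
\[
\gamma_{n+t} = \sigma_1^1 \cdots \sigma_n^1\, \sigma_{n+1}^t \qquad (n \geq 0,\ 0 \leq t \leq 1)
\]
defines a path of pointed automorphisms $(\gamma_u)_{u \geq 0}$. It agrees with $s$ on $D^{\otimes m}$ for $u \geq m$, so it converges to $s$. Choose an isomorphism $\theta \colon D_e \to D_e^{\otimes \infty}$. Then the pointed isomorphisms $\rho_u = (\id \otimes \theta)^{-1} \gamma_u \theta \colon D \to D \otimes D$ converge to $r$, and $\sigma \rho_u$ converges to $\sigma r = l$. Join the starting points of these two paths by $\sigma^t \rho_0$ and reparametrize.
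\end{proof}

Let $G = \Aut(D)$, let $G_e$ be the stabilizer of $e$, and put $\psi = \psi_{1/2}$. The homotopy in the next proof is that of \cite[Lemma~2.2]{DP1}.

\begin{lemma}\label{lem:contract}
The map $G \to \Aut(D \otimes D)$, $g \mapsto g \otimes \id$, is homotopic through homomorphisms to the isomorphism $c(g) = \psi g \psi^{-1}$. The group $G_e$ deformation retracts onto $\{\id\}$.
\end{lemma}

\begin{proof}
Put $h_t(g) = \psi_t^{-1} (g \otimes \id) \psi_t$ for $0 < t < 1$ and $h_0(g) = g$. For $g \in G_e$ put $h_1(g) = \id$. In all three cases $\psi_t h_t(g) = (g \otimes \id) \psi_t$. Since $\psi_t$ is isometric,
\[
\| h_t(g)(x) - y \| = \| (g \otimes \id) \psi_t(x) - \psi_t(y) \| \qquad (x,y \in D)\ .
\]
The right hand side is continuous in $(t,g)$. Taking $y = h_{t_0}(g_0)(x)$ shows that $h$ is continuous at each point $(t_0,g_0)$ of its domain. Now $c \circ h_t$ for $0 \leq t \leq 1/2$ is the first homotopy, and $h_t|_{G_e}$ for $0 \leq t \leq 1$ is the second.
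\end{proof}

Let $P$ be the space of projections in $D$. Call $p \in P$ \emph{invertible} if there is $q \in P$ such that $p \otimes q$ and $e \otimes e$ are homotopic projections in $D \otimes D$. The invertible projections form a union $P^{\times}$ of path components of $P$.

\begin{theorem}\label{thm:orbit}
The orbit map $\ev(g) = g(e)$ is a homotopy equivalence $G \to P^{\times}$. The group $G$ is well-pointed and has the homotopy type of a CW-complex.
\end{theorem}

\begin{proof}
Let $g \in G$ and $q = g^{-1}(e)$. The path $(g \otimes \id)\psi_t(q)$ joins $e \otimes e$ to $g(e) \otimes q$, so $g(e) \in P^{\times}$.

Conversely, let $p \in P^{\times}$ with inverse $q$. Then $D_p \otimes D_q$ and $D_q \otimes D_p$ are isomorphic to $D_e \otimes D_e \cong D_e$. Moreover $D_p \otimes D_e \cong D_p$, since $p \otimes e = \psi_0(p)$ is homotopic to $\psi(p)$. Using (T) twice we obtain
\[
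D_e \cong (D_p \otimes D_q)^{\otimes \infty} \cong D_p \otimes (D_q \otimes D_p)^{\otimes \infty} \cong D_p \otimes D_e \cong D_p\ .
\]
The composite is an automorphism of $D$ that takes $e$ to $p$. Thus $G$ acts transitively on $P^{\times}$.

The rest is standard. Let $W = \{p \in P : \|p - e\| < 1\}$. For $p \in W$, the element $z_p = pe + (1-p)(1-e)$ of the unitization satisfies $z_p e = p z_p$ and $\|z_p - 1\| = \|p - e\| < 1$. Let $u_{p,t}$ be the unitary part of the invertible element $(1-t) z_p + t$. Then $p \mapsto \Ad(u_{p,0})$ is a continuous section of $\ev$ over $W$. By transitivity, $\ev$ is a fiber bundle with fiber $G_e$. This fiber is contractible and the base is metrizable, so $\ev$ is a homotopy equivalence \cite[Corollary~3.2]{Do}.

By functional calculus, $P^{\times}$ is a retract of an open subset of the self-adjoint part of $D$. Hence it has the homotopy type of a CW-complex, and so does $G$. Finally, with $p = g(e)$, the formula
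\[
(t,g) \mapsto \Ad(u_{p,t}) \circ h_t\big(\Ad(u_{p,0}^*) \circ g\big)
\]
deforms the neighborhood $\ev^{-1}(W)$ to $\id$ inside $G$, keeping $\id$ fixed. As $G$ is metrizable, $\{\id\} \subset G$ is a cofibration \cite[Theorem~2]{St}.
\end{proof}

\section{The unit spectrum of $KU^A$}

From now on $A$ is strongly self-absorbing, $D = A \otimes \K$ and $e = 1 \otimes e_0$, where $e_0$ is the projection onto a unit vector $\xi \in H$. The case $A = \C$ is allowed unless we exclude it.

The pointed algebra $D_e$ satisfies (T) and (F). For the factor $(A,1)$, apply Theorem~\ref{thm:facts}(i) to $A$ and to $A \otimes A$. For the factor $(\K, e_0)$, the infinite tensor power is the algebra of compact operators on the separable Hilbert space $(H,\xi)^{\otimes \infty}$, pointed by a rank one projection. This gives (T). The flip of $H \otimes H$ is $1 - 2f$ for a projection $f$ with $f(\xi \otimes \xi) = 0$, and conjugation by $\exp(\pi i t f)$ gives (F).

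In particular, $l$ is homotopic to an isomorphism. The ring structure on $K_0(A) = K_0(D)$ is given by $xy = l_*^{-1}(x \times y)$, where $\times$ is the exterior product.

\subsection{The ring spectrum}
Let $\widehat{S} = C_0(\R)$, graded by parity. It has a coassociative and cocommutative comultiplication $\Delta \colon \widehat{S} \to \widehat{S} \gt \widehat{S}$ with counit $f \mapsto f(0)$. For a graded $C^*$-algebra $B$, let $F(B)$ be the space of graded $*$-homomorphisms $\widehat{S} \to B$, based at $0$. The product
\[
F(B) \wedge F(B') \to F(B \gt B')\ , \qquad \varphi * \varphi' = (\varphi \gt \varphi') \circ \Delta\ ,
\]
is natural, associative, unital, and commutative up to the graded flip. Let $\mathcal{C} = C_0(\R, \Cl)$, and let $\beta \in F(\mathcal{C})$ be the Bott element $\beta(f)(t) = f(t\varepsilon)$, where $\varepsilon$ is the odd generator of $\Cl$. Put $K(B) = \pi_0 F(B \gt \widehat{\K})$, where $\widehat{\K}$ denotes the compact operators on a graded Hilbert space with infinite-dimensional even and odd parts. An even rank one projection gives a corner inclusion $B \to B \gt \widehat{\K}$, and so a map $\pi_0 F(B) \to K(B)$. We need two facts from \cite[Lecture~1]{HG}.
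\begin{itemize}
\item[(K1)] For trivially graded $B$ there is a natural isomorphism $K(B) \cong K_0(B)$. It takes the homomorphism $f \mapsto f(0)p$ to $[p]$, and $*$ to the exterior product.
\item[(K2)] For every graded $B$, multiplication by $\beta$ is an isomorphism $K(B) \to K(\mathcal{C} \gt B)$.
\end{itemize}

With $D$ trivially graded, define
\[
KU^A_n = F\big((\Cl \otimes D)^{\gt n}\big) = F\big(\Cl^{\gt n} \otimes D^{\otimes n}\big)\ .
\]
The product is $*$, and $\Sigma_n$ permutes the tensor factors. We abbreviate $Y = \Omega^{\infty}(KU^A)$, so that $Y(\mathbf{n}) = F(\mathcal{C}^{\gt n} \otimes D^{\otimes n})$. The units are $\eta_n = (\beta \otimes e)^{*n} \in Y(\mathbf{n})$. The axioms of a commutative symmetric ring spectrum are exactly the listed properties of $*$.

\begin{lemma}\label{lem:KU}
For $n \geq 1$ and compact metrizable $X$ there are natural bijections
\begin{equation}\label{eq:K}
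[X, Y(\mathbf{n})] \cong K_0(C(X) \otimes D^{\otimes n})\ ,
\end{equation}
which for $n = 1$ take $\beta \otimes p$ to $[p]$. The $\I$-monoid $Y$ is stable, and $\pi_0(Y_{h\I})$ is the multiplicative monoid of $K_0(A)$.
\end{lemma}

\begin{proof}
The left hand side is $\pi_0 F(B)$ for $B = \mathcal{C}^{\gt n} \otimes C(X) \otimes D^{\otimes n}$. Multiplication by $\varepsilon$ on the odd part gives a graded isomorphism $\Cl \gt \widehat{\K} \cong \Cl \otimes \K$ that is the identity on the corner $\Cl$. The corner inclusion $\K \to \K \otimes \K$ is homotopic to an isomorphism. Since $B$ has $\Cl \otimes \K$ as a tensor factor, it follows that $\pi_0 F(B) = K(B)$. Now (K2) and (K1) give \eqref{eq:K}.

Under \eqref{eq:K}, $\mu$ becomes the exterior product. The standard map $Y(\mathbf{n}) \to Y(\mathbf{n} \sqcup \mathbf{1})$ becomes the map induced by $x \mapsto x \otimes e$, which is bijective by Lemma~\ref{lem:path}. Each $Y(\mathbf{n})$ is a loop space, so based and free homotopy classes of spheres in any of its components agree. Taking for $X$ a point and the spheres shows that $Y$ is stable. The last claim follows from Theorem~\ref{thm:machine}(i) and \eqref{eq:j}.
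\end{proof}

\subsection{Projections and units}
Define $b \colon P \to Y(\mathbf{1})$ by $b(p) = \beta \otimes p$.

\begin{lemma}\label{lem:proj}
Let $A \neq \C$. Then $K_0(A)^{\times}_+$ is a group, and $b$ induces a bijection $\pi_0(P^{\times}) \to K_0(A)^{\times}_+$ and isomorphisms $\pi_k(P,e) \to \pi_k(Y(\mathbf{1}), \eta_1)$ for $k \geq 1$.
\end{lemma}

\begin{proof}
Every tracial state $\tau$ of $A$ is multiplicative on $K_0(A)$, because $(\tau \otimes \tau)(a \otimes 1) = \tau(a)$. By Theorem~\ref{thm:facts}(ii), $K_0(A)^{\times}_+$ is therefore closed under products and inverses. By the same result, nonzero projections in $D$ and in $D \otimes D \cong D$ are classified up to homotopy by their $K_0$-classes. Hence $p \neq 0$ is invertible if and only if $[p] \in K_0(A)^{\times}_+$. This proves the statement about $\pi_0$.

Let $k \geq 1$, let $\mathbb{B}^k$ be the closed ball, and let $J \subset C(\mathbb{B}^k) \otimes A$ be the ideal of functions vanishing on the boundary. Then $K_0(J)$ is the kernel of the evaluation $K_0(C(S^k) \otimes A) \to K_0(A)$. So \eqref{eq:K} identifies $\pi_k(Y(\mathbf{1}), \eta_1)$ with $K_0(J)$, and $b_*$ with $p \mapsto [p] - [e]$. Since the ball is contractible, we have an exact sequence
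\[
K_1(A) \longrightarrow K_1(C(S^{k-1}) \otimes A) \overset{\partial}{\longrightarrow} K_0(J) \longrightarrow 0\ .
\]
Suppose that $v \colon \mathbb{B}^k \to D$ satisfies $v^*v = e$ and restricts on the boundary to a map $u$ into the unitary group of $eDe = A$. Then $p = vv^*$ is a based map $S^k \to P$, and the usual formula for the index map \cite[Proposition~9.2.2]{RLL} gives $\partial[u] = [p] - [e]$.

Every $u \colon S^{k-1} \to U(A)$ arises in this way: extend $\mathrm{diag}(u,u^*)$ to a unitary $w$ over the ball and take $v = we$. By Theorem~\ref{thm:facts}(iii), $b_*$ is therefore surjective.

Every based map $p$ also arises in this way, since it is equivalent to $e$ over the ball. Suppose that $[p] = [e]$. By exactness and Theorem~\ref{thm:facts}(iii), $u$ is homotopic to a constant, so it extends to $\tilde{u} \colon \mathbb{B}^k \to U(A)$. Then $v\tilde{u}^*$ equals $e$ on the boundary, and so defines an equivalence between $e$ and $p$ in $C(S^k) \otimes D$. Thus $p$ is null-homotopic, and the homomorphism $b_*$ has trivial kernel.
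\end{proof}

\subsection{Proof of the main theorem}
Let $G_A(\mathbf{n}) = \Aut(D^{\otimes n})$, with $D^{\otimes 0} = \C$ and $\mu(g,h) = g \otimes h$. An injection $\alpha$ sends $g$ to the automorphism that acts as $g$ on the factors indexed by $\alpha$ and as the identity on the others.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Clearly $G_A$ is a commutative $\I$-monoid whose structure maps are homomorphisms. Since $D^{\otimes n} \cong D$ for $n \geq 1$, its groups are well-pointed by Theorem~\ref{thm:orbit}, and it is stable by Lemma~\ref{lem:contract}. Let $g \in G_A(\mathbf{n})$ act on $KU^A_n$ by composition with the automorphism $\id \otimes g$ of $\Cl^{\gt n} \otimes D^{\otimes n}$. This is basepoint preserving and $\Sigma_n$-equivariant, and \eqref{eq:action} is the naturality of $*$.

At level $\mathbf{1}$, the map $\Theta \colon G_A \to Y$ from \eqref{eq:Theta} sends $g$ to $\beta \otimes g(e)$. So it is the composite
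\[
\Aut(D) \overset{\ev}{\longrightarrow} P^{\times} \overset{b}{\longrightarrow} Y(\mathbf{1})\ .
\]
By Theorem~\ref{thm:orbit} and Lemma~\ref{lem:proj}, this is an isomorphism on $\pi_k$ for $k \geq 1$, and on $\pi_0$ it is injective with image $K_0(A)^{\times}_+$. Since $G_A$ and $Y$ are stable, Theorem~\ref{thm:machine}(i) gives the same statement for the map of monoids $(G_A)_{h\I} \to Y_{h\I}$. In particular, $G_A$ is grouplike and $\Theta$ takes values in $\units{KU^A}$. Applying $\Gamma$ proves (a), and Theorem~\ref{thm:machine}(ii) gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Here $A = \C$ is allowed. The algebra $A' = A \otimes \Oinf$ is strongly self-absorbing and has no tracial state. Thus $K_0(A')_+ = K_0(A')$, and (b) gives $\Sp(G_{A'}) \simeq gl_1(KU^{A'})$. The unital inclusion $A \to A'$ induces a map of ring spectra $KU^A \to KU^{A'}$. By Lemma~\ref{lem:KU} and Theorem~\ref{thm:facts}(iv), it induces a weak equivalence on the monoids $\Omega^{\infty}(-)_{h\I}$, and hence on $gl_1$. Theorem~\ref{thm:deloop} now yields
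\[
\Sp(BG_{A'}) \simeq \Sigma\, gl_1(KU^A)\ .
\]
Put $D' = A' \otimes \K$ and $G = \Aut(D')$. Passing to zeroth spaces, we obtain weak equivalences
\[
BG \overset{j_1}{\longrightarrow} (BG_{A'})_{h\I} \simeq BGL_1(KU^A)\ ,
\]
the second of which is one of $H$-spaces. By Theorem~\ref{thm:orbit} and \cite[Proposition~A.1]{Se}, $BG$ has the homotopy type of a CW-complex. So for paracompact $X$ we have natural bijections
\[
\Bun{D'} \cong [X, BG] \cong gl_1(KU^A)^1(X)\ .
\]

It remains to compare the products. Let $c \colon G \to \Aut(D' \otimes D')$ be the isomorphism from Lemma~\ref{lem:contract}. The fiberwise tensor product of bundles is classified by
\[
m = B(c^{-1} \circ \mu) \colon BG \times BG \to BG\ .
\]
Since $c$ is homotopic through homomorphisms to the structure map $g \mapsto g \otimes \id$, we get $j_2 \circ Bc \simeq j_1$ from \eqref{eq:j}. Therefore $j_1 \circ m \simeq j_2 \circ B\mu$, and by \eqref{eq:j} the latter map is $(x,y) \mapsto j_1(x)\, j_1(y)$. Thus $j_1$ is an $H$-map, and the above bijection takes the tensor product to the sum.
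\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} U.~Bunke, M.~Land and U.~Pennig, \emph{A survey on operator $K$-theory via homotopical algebra}, arXiv:2311.17191.

\bibitem{Cu} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. (2) \textbf{113} (1981), 181--197.

\bibitem{DP1} M.~Dadarlat and U.~Pennig, \emph{A Dixmier--Douady theory for strongly self-absorbing $C^*$-algebras}, J. Reine Angew. Math. \textbf{718} (2016), 153--181; arXiv:1302.4468.

\bibitem{DP2} M.~Dadarlat and U.~Pennig, \emph{Unit spectra of $K$-theory from strongly self-absorbing $C^*$-algebras}, Algebr. Geom. Topol. \textbf{15} (2015), 137--168; arXiv:1306.2583.

\bibitem{DW} M.~Dadarlat and W.~Winter, \emph{On the $KK$-theory of strongly self-absorbing $C^*$-algebras}, Math. Scand. \textbf{104} (2009), 95--107.

\bibitem{Do} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. (2) \textbf{78} (1963), 223--255.

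\bibitem{HG} N.~Higson and E.~Guentner, \emph{Group $C^*$-algebras and $K$-theory}, in: Noncommutative Geometry, Lecture Notes in Math. 1831, Springer, 2004, 137--251.

\bibitem{Hu} S.~Hua, \emph{$K$-stability of $\mathcal{Z}$-stable $C^*$-algebras}, arXiv:2406.11084.

\bibitem{Ji} X.~Jiang, \emph{Nonstable $K$-theory for $\mathcal{Z}$-stable $C^*$-algebras}, arXiv:math/9707228.

\bibitem{May} J.~P.~May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. \textbf{1} (1975), no.~155.

\bibitem{MQRT} J.~P.~May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, with contributions by F.~Quinn, N.~Ray and J.~Tornehave, Lecture Notes in Math. 577, Springer, 1977.

\bibitem{Maz} B.~Mazur, \emph{On embeddings of spheres}, Bull. Amer. Math. Soc. \textbf{65} (1959), 59--65.

\bibitem{Pi} M.~V.~Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb{Z}$}, in: Free Probability Theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

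\bibitem{Ro} M.~R{\o}rdam, \emph{The stable and the real rank of $\mathcal{Z}$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{RLL} M.~R{\o}rdam, F.~Larsen and N.~J.~Laustsen, \emph{An introduction to $K$-theory for $C^*$-algebras}, Cambridge University Press, 2000.

\bibitem{Sch} C.~Schlichtkrull, \emph{Units of ring spectra and their traces in algebraic $K$-theory}, Geom. Topol. \textbf{8} (2004), 645--673.

\bibitem{Se} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem{St} A.~Str{\o}m, \emph{Note on cofibrations}, Math. Scand. \textbf{19} (1966), 11--14.

\bibitem{TW} A.~S.~Toms and W.~Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\bibitem{Wi} W.~Winter, \emph{Strongly self-absorbing $C^*$-algebras are $\mathcal{Z}$-stable}, J. Noncommut. Geom. \textbf{5} (2011), 253--264.

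\end{thebibliography}

\end{document}
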